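\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks[4]

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\def\para{\refstepcounter{thm}\par\medskip\noindent\textbf{\thethm.} }
\numberwithin{equation}{thm}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\bQ{\mathbf Q}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cD{\mathcal D}
\newcommand\cP{\mathcal P}
\newcommand\cS{\mathcal S}
\newcommand\cW{\mathcal W}
\newcommand\Fsl{\mathfrak{sl}}
\newcommand\Fgl{\mathfrak{gl}}
\newcommand\UQ{U_q(\Fsl_n^{\langle\bQ\rangle}[x])}
\newcommand\hU{\widehat U}
\newcommand\hq{\hat q}
\newcommand\vf{\varphi}
\newcommand\la{\lambda}
\newcommand\sk{\mathsf k}
\newcommand\se{\mathsf e}
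\newcommand\tp{\mathrm{top}}
\newcommand\II{\mathrm I}
\DeclareMathOperator\Nm{Nm}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\qdet{qdet}
\DeclareMathOperator\Res{Res}

\title[$(q,\bQ)$-current algebras at odd roots of unity]
{Finite dimensional simple modules of $(q,\bQ)$-current algebras at odd roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kodera and Wada classified the finite dimensional simple modules of the
$(q,\bQ)$-current algebra $\UQ$ when $q$ is not a root of unity.
We classify them when $q$ has odd order $\ell\ge3$, for all $n$ and all $\bQ$.
The parameters are a Laurent polynomial matrix together with factorizations of two
families of polynomials: its invariant factors, and the invariant factors of
monodromies which it determines at infinity. These monodromies are indexed by necklaces.
\end{abstract}

\maketitle
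\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\para
Let $n\ge2$, $q\in\CC^\times$ and $\bQ=(Q_1,\dots,Q_{n-1})\in\CC^{n-1}$.
The algebra $\UQ$ of Kodera and Wada \cite{KW} grew out of Wada's presentation of
cyclotomic $q$-Schur algebras \cite{W16}. For $\bQ=\mathbf 0$ it is the nonnegative part of
the quantum loop algebra, and in general it lies in a central quotient of a shifted quantum
affine algebra \cite{FT1}.

The main theorem of \cite{KW} assumes that $q$ is not a root of unity. The finite
dimensional simple modules are then highest weight modules, indexed by $(n-1)$-tuples
of polynomials. The Lie algebra case $q=1$ is in \cite{W18}. Away from roots of unity,
Hernandez \cite{H} has classified the finite dimensional simple modules of shifted quantum
affine algebras of all types; see also \cite{KW2} for type $A$.

In this paper, \emph{$q$ is a primitive $\ell$-th root of unity, where $\ell\ge3$ is odd}.
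A simple module now need not have a highest weight. We classify all finite dimensional simple
modules, with no condition on $n$, $\bQ$, $\gcd(n,\ell)$ or the central character.

\para\label{labels}
We first describe the parameters. Let $\mu_\ell$ be the group of $\ell$-th roots of unity.
The \emph{norm} of a Laurent series $a(z)$ with commuting coefficients is
\[
\Nm(a)=\prod_{\zeta\in\mu_\ell}a(\zeta z),
\]
regarded as a series in $y=z^\ell$. For example, $\Nm(z-\beta)=y-\beta^\ell$.

A \emph{necklace} is a cyclic word $\nu=(a_1,\dots,a_k)$ of integers which is not a proper
power. Put $|\nu|=k$. For $\theta\in GL_m(\CC)$, the \emph{band matrix} $b(\nu,\theta)$
has $k\times k$ blocks of size $m$. Its $(p+1,p)$-block is $y^{a_p}$ for $p<k$, its
$(1,k)$-block is $y^{a_k}\theta$, and its other blocks vanish.

Let $g$ be an $n\times n$ matrix over $\CC[y^{\pm1}]$ with $\det g\ne0$, and let
$\bar g\in GL_n(\CC)$. By Lemma \ref{band}, there are $h_1,h_2\in GL_n(\CC[[y^{-1}]])$ with
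\[
h_1\,\bar g^{-1}g\,h_2=\bigoplus_\nu b(\nu,\theta_\nu),\qquad h_1(\infty)h_2(\infty)=1 .
\]
The sum is over distinct necklaces. These necklaces and the conjugacy classes of the
$\theta_\nu\in GL_{m_\nu}(\CC)$ are unique. We take invariant factors over
$\CC[y^{\pm1}]$, as monic polynomials prime to $y$.
A \emph{labeling} of $(g,\bar g)$ is a family of monic polynomials
$\vf_j$ $(1\le j\le n)$ and $\vf_{\nu,j}$ $(1\le j\le m_\nu)$ in $z$ such that
\begin{align*}
\Nm(\vf_j)&=\text{the $j$-th invariant factor of }g,\\
\Nm(\vf_{\nu,j})&=\text{the $j$-th invariant factor of }y-\theta_\nu .
\end{align*}
Thus each elementary divisor $(y-c)^m$ contributes $\binom{m+\ell-1}{m}$ choices.
A labeling is \emph{reduced} if $\vf_1,\dots,\vf_n$ have no common root.
An element $\zeta\in\mu_\ell$ acts on labelings by fixing the $\vf_j$ and multiplying the roots
of $\vf_{\nu,j}$ by $\zeta^{|\nu|}$.

Let $\cW^{\langle\bQ\rangle}$ be the set of matrices $g$ over $\CC[y^{\pm1}]$ of the form
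\[
g=u^-\cdot\diag\Big(\eta_j(y)\prod_{i<j}(1-Q_i^\ell y^{-1})\Big)_{1\le j\le n}\cdot u^+ ,
\]
where $u^-$ and $u^+$ are lower and upper unitriangular over $\CC[[y]]$,
$\eta_j\in\CC[[y]]^\times$ and $\eta_1(0)=1$. For such $g$, put $\bar g=\diag(\eta_j(0)^{-1})$.
Let $\cP^{\langle\bQ\rangle}$ be the set of pairs consisting of a matrix
$g\in\cW^{\langle\bQ\rangle}$ and a reduced labeling of $(g,\bar g)$.

\begin{thm}[Theorem \ref{main}]
There is a surjection from the set of isomorphism classes of finite dimensional simple
$\UQ$-modules onto $\cP^{\langle\bQ\rangle}/\mu_\ell$. The number of classes over an orbit
is the order of its stabilizer, which divides $\gcd(n,\ell)$.
In particular, the map is a bijection if $\gcd(n,\ell)=1$.
\end{thm}

The matrix $g$ is canonically attached to the module, and the entries of $u^\pm$ are the
$\ell$-th powers of root currents. The labeling depends on auxiliary choices made once
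for each $g$, such as matrices which bring $g$ to normal form.
We do not treat roots of unity of even order, and we give no dimension formula.

\para
The closest earlier results at roots of unity concern quantum loop algebras.
Tarasov \cite{T} classified the generic polynomial representations in type $A$.
Beck and Kac \cite{BK}, assuming $\gcd(n,\ell)=1$ in type $A$, found the central characters of
the finite dimensional simple modules and classified the diagonal ones. They left the complete
classification open, even for $\Fsl_2$. The divided power form, which is a
different algebra, is treated in \cite{CP}. In \cite{BK}, the matrix which records the central
character is regular and triangular at infinity. For a current algebra there is no such
constraint, and this is the source of the necklaces.

\para
The proof goes as follows. For $\bQ=\mathbf0$, a $\Fgl_n$ version of the algebra is generated by
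an RTT matrix $T(z)$ and a constant matrix $S$ (\S\ref{sec rtt}).
In \S\ref{sec smith} we classify the modules for $T(z)$ alone. There, tensor products take the
place of the flows along symplectic leaves used in \cite{DKP,BK}.
The normal form of \S\ref{sec band} is obtained by the filtration method of Gelfand and
Ponomarev \cite{GP}; it is a relative of the decompositions in \cite{L,V}.
In \S\ref{sec pair} we adjoin $S$. A chain of gradings, in the spirit of \cite{FP}, isolates
one algebra for each necklace, and this algebra turns out to be generated by a new RTT matrix.
In \S\ref{sec shift} we reach arbitrary $\bQ$ through Drinfeld's coproduct, which \cite{H} also
uses to compare different shifts. We return to $\Fsl_n$ in \S\ref{sec main}.

\section{The $(q,\bQ)$-current algebra and its extension}

In this section, we write the algebra in terms of currents and enlarge its Cartan part.
All modules are finite dimensional from now on, except in the appendix.
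Put $\hq=q-q^{-1}$ and $[a,b]_c=ab-cba$.

\para
A \emph{type} is a tuple $\varpi=(c_1z^{-m_1},\dots,c_nz^{-m_n})$ of nonzero monomials.
It is \emph{unshifted} if $m_1=\dots=m_n$. The algebra $\hU(\varpi)$ is generated by
elements $e_i[p]$, $f_i[p]$ $(1\le i<n)$, linear in $p\in\CC[x]$, and commuting elements
$s_j^{\pm1}$, $d_{j,r}$ $(1\le j\le n,\ r\ge1)$. Put
\[
d_j(z)=\varpi_js_j^{-1}\Big(1+\sum_{r\ge1}d_{j,r}z^r\Big),\quad
\psi_i=\frac{d_{i+1}}{d_i},\quad \kappa_i=\frac{s_{i+1}}{s_i},\quad
\vartheta_{ji}=\frac{1-zx}{q^\epsilon-q^{-\epsilon}zx},
\]
where $\epsilon=\delta_{j,i}-\delta_{j,i+1}$. Writing $\mathrm{CT}$ for the constant term, the
relations are
\begin{align}
&d_j(z)e_i[p]d_j(z)^{-1}=e_i[\vartheta_{ji}p],\qquad
 d_j(z)f_i[p]d_j(z)^{-1}=f_i[\vartheta_{ji}^{-1}p],\tag{D1}\\
&[e_i[p],f_j[p']]=\delta_{ij}\,\hq\ \mathrm{CT}\big((pp')(z^{-1})(\psi_i(z)-\kappa_i)\big),\tag{D2}\\
&(x-q^2x')e_i(x)e_i(x')=(q^2x-x')e_i(x')e_i(x),\tag{D3}\\
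&(qx-q^{-1}x')e_i(x)e_{i+1}(x')=(x-x')e_{i+1}(x')e_i(x),\notag\\
&[e_i(x),e_j(x')]=0\quad(|i-j|>1),\notag\\
&\mathrm{Sym}_{x,x'}\,[e_i(x),[e_i(x'),e_j(x'')]_q]_{q^{-1}}=0\quad(|i-j|=1),\tag{D4}
\end{align}
together with (D3) and (D4) for the $f_i$, with all products reversed.
To read (D3) or (D4), multiply it by any monomial and replace $x^re_i(x)$ by $e_i[x^r]$,
and likewise for $x'$ and $x''$.
Let $\dagger$ be the anti-involution which exchanges $e_i[p]$ and $f_i[p]$ and fixes the other
generators.

Let $D_{k,r}$ be the derivation with $e_k[p]\mapsto e_k[x^rp]$ and $f_k[p]\mapsto-f_k[x^rp]$
which kills the other generators. It is inner if $\ell\nmid r$. Indeed, by (D1), it is then
proportional to the commutator with the coefficient of $z^r$ in
$\log\prod_{j\le k}d_j(q^{2-2j}z)$.

\para\label{dict}
Let $\varpi^{\bQ}_j$ be the lowest term of $\prod_{i<j}(1-q^{-i}Q_iz^{-1})$, and put
$\hU=\hU(\varpi^{\bQ})$. In the notation of \cite{KW}, set
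\begin{gather*}
e_i[x^t]=\hq q^{it}X^+_{i,t},\qquad f_i[x^t]=\hq q^{it}X^-_{i,t},\qquad \kappa_i=K_i^-,\\
\psi_i(q^{-i}z)=(1-Q_iz^{-1})K_i^+\Big(1+\hq\sum_{t>0}J_{i,t}z^t\Big).
\end{gather*}
The defining relations of $U=\UQ$ become the above relations for $e_i,f_i,\kappa_i,\psi_i$.
Hence $\hU$ is a smash product
\[
\hU=U\otimes\CC[s_1^{\pm1},a_1,a_2,\dots],\qquad \log(s_1d_1(z))=\sum_ra_rz^r,
\]
in which $a_r$ acts on $U$ by $r^{-1}(q^{-2r}-1)D_{1,r}$.
Let $U^+$, $U^-$ and $U^0$ be generated by the $e_i[p]$, by the $f_i[p]$, and by the
$\kappa_i^{\pm1}$ and the coefficients of the $\psi_i$, respectively.
Define root vectors by $e_{i,i+1}=e_i$, $f'_{i+1,i}=f_i$ and
\[
e_{i,j+1}[p]=\hq^{-1}[e_j[1],e_{ij}[p]]_{q^{-1}},\quad f_{ji}[p]=\dagger(e_{ij}[p]),\quad
f'_{j+1,i}[p]=\hq^{-1}[f'_{ji}[p],f_j[1]]_q .
\]

Let $\mathbb A$ be the localization of $\CC[v]$ at $v=q$. We need the PBW theorem of
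\cite[\S1]{KW} over $\mathbb A$, and we prove this form in Appendix \ref{app}.

\begin{prop}\label{PBW}
Multiplication $U^-\otimes U^0\otimes U^+\to U$ is bijective. The algebra $U^+$ is presented by
{\rm(D3)} and {\rm(D4)}, and the lexicographically ordered monomials in the $e_{ij}[x^r]$ form
a basis of it. Each current $e_{ij}$ satisfies the first relation of {\rm(D3)}.
The same holds over $\mathbb A$, with $v$ in place of $q$.
\end{prop}

Consequently \cite[\S1]{KW}, $U$ embeds in the algebra with $\bQ=\mathbf0$ by
$e_i[p]\mapsto e_i[p]$ and $f_i[p]\mapsto f_i[(1-q^{-i}Q_ix)p]$.

\para\label{support}
Let $V$ be a module over $U$ or $\hU(\varpi)$. The polynomials $p$ with $e_i[p]=f_i[p]=0$ on
$V$ for all $i$ form a nonzero ideal $(\chi)$, as one sees by commuting with the coefficient
of $z$ in $\log\psi_i$. We regard $x$ as the function $1/z$ on the projective $z$-line, and call
the set of zeros of $\chi$ the \emph{support} of $V$. It may contain $z=\infty$, but not $z=0$.
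The operators $e_i[p]$, $f_i[p]$ make sense for rational $p$ without poles on the support.
By (D2), $\psi_i$ is rational on $V$, and
\begin{equation}\label{res}
[e_i[p],f_i[p']]=\hq\sum_{\text{support}}\Res\ pp'\,(\psi_i-\kappa_i)\frac{dx}{x}.
\end{equation}
A $\hU(\varpi)$-module $V$ is \emph{polynomial} if $d_1(z)$ acts as a Laurent polynomial.
In this case, let $Z(V)$ be the smallest $\mu_\ell$-stable set which contains $\infty$, the support,
and the nonzero poles of all $d_j(z)^{\pm1}$.

\section{RTT matrices and their norms}\label{sec rtt}

In this section, we collect the identities for RTT matrices which we need.
Until the end of \S\ref{sec pair}, matrices of size $n=1$ are allowed.

\para
Let $P$ be the flip of $\CC^n\otimes\CC^n$, and put
\[
R=\sum_{i,j}q^{\delta_{ij}}E_{ii}\otimes E_{jj}+\hq\sum_{i<j}E_{ij}\otimes E_{ji},\quad
\tilde R=R-\hq P=R_{21}^{-1},\quad R(z,w)=z\tilde R-wR .
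\]
An \emph{RTT matrix} is a matrix $T(z)$ of Laurent series $t_{ij}(z)=\sum_rt_{ij}^{(r)}z^r$,
in $z$ or in $z^{-1}$, over some algebra, such that $R(z,w)T_1(z)T_2(w)=T_2(w)T_1(z)R(z,w)$.
Explicitly,
\begin{equation}\label{rtt}
\begin{split}
&q^{\delta_{ik}}t_{ij}(z)t_{kl}(w)-q^{\delta_{jl}}t_{kl}(w)t_{ij}(z)
=\tfrac zw\big(q^{-\delta_{ik}}t_{ij}(z)t_{kl}(w)-q^{-\delta_{jl}}t_{kl}(w)t_{ij}(z)\big)\\
&\qquad-\hq(\delta_{i<k}+\tfrac zw\delta_{i>k})\,t_{kj}(z)t_{il}(w)
+\hq(\delta_{l<j}+\tfrac zw\delta_{l>j})\,t_{kj}(w)t_{il}(z).
\end{split}
\end{equation}
An \emph{RTT pair} $(T,S)$ consists of an RTT matrix and a constant matrix $S=(s_{ij})$ with
\begin{equation}\label{pair}
RT_1(z)S_2=S_2T_1(z)R,\qquad RS_1S_2=S_2S_1R .
\end{equation}
These relations have the form \eqref{rtt} with the terms containing $z/w$ deleted.
If $T$ is a series in $z^{-1}$ without positive powers of $z$, then $(T,T(\infty))$ is an RTT pair.
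The product of two RTT matrices, or pairs, with mutually commuting entries is again one.

The quantum determinant $\qdet T$ is a polynomial in the shifted entries of $T$.
It commutes with these entries and is multiplicative. If $T$ has a Gauss decomposition with
diagonal part $\diag(d_j)$, it equals $\prod_jd_j(q^{2-2j}z)$ (see \cite[\S3]{FT2}, \cite{T}).

\para\label{corner}
We also view $T$ as the periodic $\ZZ\times\ZZ$ matrix with $t_{i,j+rn}=t_{ij}^{(r)}$ and
$t_{a+n,b+n}=t_{ab}$, and similarly for matrices in $y$. The \emph{offset} of $t_{ab}$ is $b-a$.
Let $t=t_{ab}$ and $t'=t_{a'b'}$ have offsets $o$ and $o'$. With congruences taken modulo $n$,
relation \eqref{rtt} expresses
\[
q^{\delta_{a\equiv a'}}\,tt'-q^{\delta_{b\equiv b'}}\,t't
\]
as a combination of products of two entries. In each product, for some $r>0$, one factor has
offset $o-r$ and lies in the row or column of $t$. The other has offset $o'+r$ and lies in the
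row or column of $t'$. We draw two conclusions.

First, for $o\le o'$ these products have a larger sum of squared offsets. Hence, if only
finitely many offsets occur, \emph{ordered monomials span, for any order on the entries}.

Second, call a nonzero entry an \emph{upper corner} if all entries to its right and all entries
above it vanish. Define \emph{lower corners} using left and below. A corner $c=t_{a'b'}$ satisfies
\begin{equation}\label{normal}
c\,t_{ab}=q^{\pm(\delta_{a\equiv a'}-\delta_{b\equiv b'})}\,t_{ab}\,c,
\end{equation}
with the sign $+$ for upper corners and $-$ for lower ones. In an RTT pair, the lower corners of
$T$ and the upper corners of $S$ satisfy this with the entries of both matrices.

We apply $\Nm$ to matrices entry by entry, which is possible because the coefficients of
$t_{ij}(z)$ commute. Parts (i) and (ii) below are due to Tarasov \cite{T} for a single matrix $T$.

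\begin{lem}\label{norm}
Let $T$ and $T'$ be RTT matrices.
\begin{enumerate}
\item If the entries of $T$ commute with those of $T'$, then $\Nm(TT')=\Nm(T)\Nm(T')$.
\item The coefficients of $\Nm(T)$ commute with those of $T$. In an RTT pair, the coefficients of
$\Nm(T)$ and $\Nm(S)$ commute with those of $T$ and $S$.
\item If $T$ is invertible, then $\Nm(T^{-1})=\Nm(T)^{-1}$.
\item If $T=F\diag(d_j)E$ is a Gauss decomposition, then
$\Nm(T)=(F_{ij}^\ell)\diag(\Nm d_j)(E_{ij}^\ell)$.
\end{enumerate}
\end{lem}

\begin{proof}
Specializing $z/w=q^2$ in \eqref{rtt} gives, for $j<l$ and $i<k$,
\begin{equation}\label{fuse}
t_{il}(z)t_{ij}(q^2z)=q\,t_{ij}(z)t_{il}(q^2z),\qquad
t_{kj}(q^2z)t_{ij}(z)=q\,t_{ij}(q^2z)t_{kj}(z).
\end{equation}

(i) Let $\xi$ be a column of variables commuting with $T$ and $T'$, with $\xi_k\xi_i=q\xi_i\xi_k$
for $i<k$. In tensor notation, $Y(z)=T(z)\xi$ satisfies
$R(z,w)Y_1(z)Y_2(w)=(q^{-1}z-qw)Y_2(w)Y_1(z)$. In components, this gives
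$[Y_i(z),Y_i(w)]=0$ and $Y_k(q^2z)Y_i(z)=qY_i(q^2z)Y_k(z)$ for $i<k$.
So there is a well defined linear map
\[
\delta_T:\ \xi_{i_1}\cdots\xi_{i_\ell}\longmapsto Y_{i_1}(q^{2\ell-2}z)\cdots Y_{i_\ell}(z),
\]
and $\delta_{TT'}=(1\otimes\delta_{T'})\delta_T$.
Expand $\delta_T(\xi_i^\ell)=Y_i(z)Y_i(q^2z)\cdots Y_i(q^{2\ell-2}z)$. By \eqref{fuse}, each
inversion in the column indices contributes a factor $q^2$. The nontrivial $q^2$-multinomial
coefficients vanish, so $\delta_T(\xi_i^\ell)=\sum_j\Nm(t_{ij})\xi_j^\ell$. This proves (i).

(ii) By the Yang--Baxter equation, $R_{12}(z,w)$ is an RTT matrix in the first factor. Its norm is
the scalar $z^\ell-w^\ell$. Now $T_2(w)$ intertwines the entries of $R_{12}(z,w)T_1(z)$ and
$T_1(z)R_{12}(z,w)$, hence their norms. By (i), it commutes with $\Nm(T)$.
The mixed cases follow in the same way from $RT_1S_2=S_2T_1R$ and
$\tilde RS_1T_2=T_2S_1\tilde R$.

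(iii) The matrix $T^{-1}$ is an RTT matrix over the opposite algebra. Let $T$ act on the algebra by
left multiplication and $T^{-1}$ by right multiplication. Apply (i) and evaluate at $1$.

(iv) By \eqref{fuse}, $E_{1j}(z)d_1(q^2z)=q\,d_1(q^2z)E_{1j}(q^2z)$. Hence
$\Nm(t_{1j})=\Nm(d_1)E_{1j}^\ell$, and similarly $\Nm(t_{i1})=F_{i1}^\ell\Nm(d_1)$.
The Schur complement of $t_{11}$ is the inverse of a submatrix of $T^{-1}$. So it is an RTT
matrix, and by (iii) its norm is the Schur complement in $\Nm(T)$. Now use induction on $n$.
\end{proof}

\begin{prop}\label{DF}
Let $\varpi=(c_jz^{-m})_j$ be unshifted. Then $\hU(\varpi)$ is the algebra generated by an RTT
pair subject to the following conditions: $z^mT(z)$ is a power series with upper triangular constant
term, $S$ is lower triangular, and $s_{jj}t_{jj}^{(-m)}=c_j$. Here $T=F\diag(d_j)E$ and
$S=\bar F\diag(s_j)$, with unitriangular factors given for $i<j$ by
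\[
E_{ij}=e_{ij}\Big[\frac1{1-zx}\Big],\qquad F_{ji}=f'_{ji}\Big[\frac{zx}{1-zx}\Big],\qquad
\bar F_{ji}=-f'_{ji}[1].
\]
On a module, $T(z)$ is a Laurent polynomial if and only if $d_1(z)$ is. In that case, for
$\beta\in\CC^\times$, we have $T(\beta)=0$ if and only if $d_1(\beta)=0$.
\end{prop}

\begin{proof}
Multiplying $T$ by $z^m$, and both matrices on the left by a diagonal matrix, we may assume that
$\varpi_j=1$. Over $\CC(v)$, the formulas are those of the Ding--Frenkel isomorphism between the two
presentations of the quantum loop algebra of $\Fgl_n$ (\cite{DF}, \cite[\S3]{FT2}).
They and their inverses have coefficients in $\mathbb A$. So it suffices to show that both algebras,
defined over $\mathbb A$, embed in the quantum loop algebra.

For $\hU(\varpi)$, this follows from Proposition \ref{PBW} and \cite[\S2]{KW}.
The RTT algebra is spanned by ordered monomials. The argument of \ref{corner} terminates because the
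offsets in $T$ are nonnegative, and commuting an entry of $T$ with one of $S$ produces only terms with
a smaller offset in $T$. These monomials are linearly independent in the quantum loop algebra by the
PBW theorem for its RTT presentation \cite[\S2]{GM}.

Finally, $t_{11}=d_1$ and $\hq\,t_{1,j+1}=[e_j[1],t_{1j}]_{q^{-1}}$. The relation between
$t_{ij}(z)$ and $s_{i+1,i}$ expresses row $i+1$ of $T(z)$ through row $i$, with constant
coefficients. This proves the last assertions.
\end{proof}

\section{Simple modules for one RTT matrix}\label{sec smith}

In this section, we classify the simple modules for $T(z)$ alone by means of the Smith normal form.

\para
Let $(g,\bar g)$ be as in the definition of a labeling. Let $\cB(g)$ be the category of finite
dimensional spaces with a Laurent polynomial RTT matrix $T$ such that $\Nm(T)=g$. Let
$\cA(g,\bar g)$ be the corresponding category for RTT pairs with $\Nm(T)=g$ and $\Nm(S)=\bar g$.
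Tensor products are given by matrix multiplication, and they multiply norms by Lemma \ref{norm}.

Let $\Gamma$ be the group of diagonal matrices with entries in $\mu_\ell$. Each $\gamma\in\Gamma$
is a one-dimensional module with $T=S=\gamma$. The modules $\gamma\otimes V\otimes\gamma'$ are the
\emph{twists} of $V$. We write $\II(g)$ and $\II(g,\bar g)$ for the sets of simple objects of
$\cB(g)$ and $\cA(g,\bar g)$, up to isomorphism and twist.

\begin{lem}\label{shape}
Let $\Omega$ be a periodic set of positions which is stable under moving right and up, or under
moving left and down. If $g$ vanishes on $\Omega$, then so does $T$ on each simple object of
$\cB(g)$. On a simple object of $\cA(g,\bar g)$, this holds for $\bar g$ and $S$ in the first case,
and for $g$ and $T$ in the second.
\end{lem}

\begin{proof}
A nonzero entry in $\Omega$ of extreme offset is a corner. By \eqref{normal}, it is invertible on a
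simple module. But its $\ell$-th power is the corresponding entry of $g$ or $\bar g$.
\end{proof}

Given a decomposition of $\{1,\dots,n\}$ into intervals, called blocks, let $R^\circ$ be obtained
from $R$ by deleting the terms $E_{ij}\otimes E_{ji}$ with $i$ and $j$ in different blocks.

\begin{lem}\label{ribbon}
Take $k$ blocks of equal size, and let $\langle i\rangle$ be the number of the block of $i$.
Let $S$ be block diagonal, and let $C$ be a constant matrix with $c_{ij}=0$ unless
$\langle i\rangle\equiv\langle j\rangle+1 \pmod k$. Define $T$ by
$t_{ij}(u^k)=u^{\langle i\rangle-\langle j\rangle}(s_{ij}-u^{-1}c_{ij})$.
Then $T$ is an RTT matrix if and only if
\begin{equation}\label{CS}
R^\circ X_1Y_2=Y_2X_1R^\circ\quad\text{for }(X,Y)=(C,C),\ (C,S),\ (S,S).
\end{equation}
\end{lem}

\begin{proof}
Let $P_r$ be the sum of the $E_{ij}\otimes E_{ji}$ with $\langle j\rangle-\langle i\rangle\equiv r$,
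and put $\tilde R^\circ=R^\circ-\hq P_0=(R^\circ_{21})^{-1}$. Set $z=u^k$ and $w=v^k$.
A diagonal conjugation replaces $T$ by $S-u^{-1}C$, and $R(z,w)$ by
\[
(u^k-v^k)R^\circ-\hq\sum_{r=1}^{k}u^rv^{k-r}P_r
=(u^k-v^k)\tilde R^\circ-\hq\sum_{r=0}^{k-1}u^rv^{k-r}P_r .
\]
Put $\epsilon_C=-1$ and $\epsilon_S=0$, so that $P_rX_1Y_2=X_2Y_1P_{r+\epsilon_X-\epsilon_Y}$.
In the RTT relation, use the second expression next to $S_1C_2$ and $C_2S_1$, and the first one
elsewhere. Then all terms containing a $P_r$ cancel. After division by $u^k-v^k$, the remaining
coefficients are \eqref{CS} and $\tilde R^\circ S_1C_2=C_2S_1\tilde R^\circ$.
The last relation is equivalent to the case $(C,S)$.
\end{proof}

\begin{cor}\label{nonzero}
The category $\cB(g)$ is nonzero.
\end{cor}

\begin{proof}
The case $n=1$ is clear. Otherwise take blocks of size one, which gives the simplest
representations of \cite{T}. Then \eqref{CS} says only that the entries commute up to powers of $q$,
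so their $\ell$-th powers can take arbitrary values. Multiplying these matrices with each other and
with the scalars $z^{\pm1}$, we realize every periodic $g$ supported on two adjacent diagonals.
Such $g$ include the constant diagonal matrices and the root subgroups of the affine simple roots and
their negatives, which generate $SL_n(\CC[y^{\pm1}])$. They also include matrices with
determinant $y^{\pm1}$ or $1-cy$. By the Smith normal form, their products give all $g$.
\end{proof}

\para\label{graded}
We use the following standard facts on a $\ZZ$-graded algebra $A$ (cf.\ \cite{GG}).
A simple module has at most one grading up to shift. It has one if its isomorphism class is fixed by
the action of $\CC^\times$ on $A$. This is automatic if the orbit of the class is finite, for example if
$\dim A<\infty$. A graded module has a graded composition series. If $V$ is simple and graded,
its component $V^\tp$ of highest degree is a simple $A_0$-module which determines $V$.

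Choose $N$ such that only powers $y^r$ with $|r|\le N$ occur in $g$. Let $B$ be generated by
an RTT matrix with $\Nm(T)=g$ and $t^{(r)}_{ij}=0$ for $|r|>N$. By Lemma \ref{shape}, its simple
modules are the simple objects of $\cB(g)$. Only finitely many Laurent polynomials have a given norm,
so the coefficients of each $t_{ij}(z)$ generate a finite dimensional algebra. Hence $\dim B<\infty$
by \ref{corner}.

Suppose that $B$ is graded, with homogeneous generators. Ordering them by degree, we see that $B_0$
acts on tops through polynomials in the generators of degree zero. Moreover, suppose that the series
$t_{ij}$ and $t_{kl}$ have degree zero and that $t_{il}$ has positive degree. Then $t_{ij}(z)$ and
$t_{kl}(w)$ commute on tops, by \eqref{rtt}.

\begin{lem}[cf.\ \cite{BK}]\label{diagonal}
If $g$ is diagonal, the simple objects of $\cB(g)$ correspond bijectively to the tuples
$(\la_j)$ of Laurent polynomials with $\Nm(\la_j)=g_{jj}$.
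In particular, the simple objects of $\cB(1)$ are the elements of $\Gamma$.
\end{lem}

\begin{proof}
Put $\deg t_{ij}(z)=j-i$. By \ref{graded}, the top of a simple module is a line, and the eigenvalues
$\la_j$ of the $t_{jj}(z)$ on it determine the module. These \emph{highest weights} multiply under
tensor products. So it suffices to realize them when $g=\diag(1,\dots,g_{jj},\dots,1)$ and $g_{jj}$
is a unit or $y-c$. Corollary \ref{nonzero} gives one highest weight. Twists and the substitutions
$z\mapsto\zeta z$ $(\zeta\in\mu_\ell)$ give all the others.
\end{proof}

\begin{prop}\label{transport}
Let $h\in GL_n(\CC[y^{\pm1}])$ and $0\ne X\in\cB(h)$. For simple $V\in\cB(g)$, all composition
factors of $X\otimes V$ have the same class in $\II(hg)$, and this class is independent of $X$.
We obtain a bijection $\II(g)\to\II(hg)$. If $h\in GL_n(\CC[y^{-1}])$, we likewise obtain a
bijection $\II(g,\bar g)\to\II(hg,h(\infty)\bar g)$. The same holds for multiplication on the right.
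\end{prop}

\begin{proof}
Take $0\ne Y\in\cB(h^{-1})$ and a composition factor $V'$ of $X\otimes V$.
By Lemma \ref{diagonal}, $Y\otimes X$ is filtered by elements of $\Gamma$.
Hence $Y\otimes V'$ has a composition factor $\gamma\otimes V$.
For any $X'\in\cB(h)$, it follows that $X'\otimes V$ is a subquotient of
$(X'\otimes\gamma^{-1}\otimes Y)\otimes V'$, which is filtered by twists of $V'$.
So the map is well defined, and $Y$ gives its inverse.
For pairs, use only modules $X$, $Y$ on which $T$ is a polynomial in $z^{-1}$, with $S=T(\infty)$.
They exist by Lemma \ref{shape}.
\end{proof}

\begin{thm}\label{smith}
The set $\II(g)$ is in bijection with the tuples $(\vf_j)$ of monic polynomials whose norms are the
invariant factors of $g$. For the module with label $(\vf_j)$, the following hold.
\begin{enumerate}
\item Replacing $T(z)$ by $T(\zeta^{-1}z)$, $\zeta\in\mu_\ell$, multiplies the roots of the $\vf_j$
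by $\zeta$.
\item For $\beta\in\CC^\times$, we have $T(\beta)=0$ if and only if $\beta$ is a common root of the $\vf_j$.
\item Up to a unit of $\CC[z^{\pm1}]$, we have $\qdet T=\prod_j\vf_j(q^{2-2j}z)$.
\end{enumerate}
\end{thm}

\begin{proof}
Move $g$ to its Smith normal form by Proposition \ref{transport}, and apply Lemma \ref{diagonal}.
For diagonal $g$, the three properties can be read off from the highest weight; for (ii), note that
multiplying $T$ by $z-\beta$ multiplies each $\la_j$ by $z-\beta$.
The bijections of Proposition \ref{transport} preserve (i) because they do not depend on $X$.
They preserve (ii) because $T(\beta)=0$ passes from $V$ to $X\otimes V$, and their inverses have the
same form. They preserve (iii) because $\qdet T$ is a unit on a simple $X$, as one sees from $Y\otimes X$.
\end{proof}

\section{Bands}\label{sec band}

In this section, we establish the normal form at infinity. Put $\mathbb O=\CC[[y^{-1}]]$.
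Matrices $h_1,h_2\in GL_n(\mathbb O)$ transform pairs by
\[
(g,\bar g)\longmapsto(h_1gh_2,\ h_1(\infty)\,\bar g\,h_2(\infty)).
\]

\begin{lem}\label{band}
Every pair can be transformed into $\big(\bigoplus_\nu b(\nu,\theta_\nu),1\big)$, and the necklaces
$\nu$ and the conjugacy classes of the $\theta_\nu$ are unique.
If $g\in GL_n(\CC[y^{\pm1}])$, we can take $h_1,h_2\in GL_n(\CC[y^{-1}])$.
\end{lem}

\begin{proof}
We may assume that $\bar g=1$. For $a\in\ZZ$, define a linear relation on $E=\CC^n$ by
\[
\phi_a=\{(v(\infty),v'(\infty))\mid v,v'\in\mathbb O^n,\ gv=y^av'\}.
\]
Up to simultaneous conjugation, these relations are invariants of the pair.
The Smith normal form over $\mathbb O$ shows that the $\phi_a^{-1}(0)\subset\phi_a^{-1}(E)$ are the
consecutive steps of an increasing filtration of $E$. Likewise, the $\phi_a(0)\subset\phi_a(E)$ are
the steps of a decreasing filtration, and $\phi_a$ identifies the two graded pieces. So, for $F'\subset F$,
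\begin{equation}\label{gr}
\phi_a^{-1}(F)/\phi_a^{-1}(F')\cong\mathrm{gr}_a(F/F'),
\end{equation}
where $\mathrm{gr}$ refers to the decreasing filtration.

For a word $\omega=a_1\cdots a_N$, put $\phi_\omega=\phi_{a_N}\circ\dots\circ\phi_{a_1}$.
By induction on $N$, the pairs $\phi_\omega^{-1}(0)\subset\phi_\omega^{-1}(E)$, in lexicographic order,
are the steps of a filtration of $E$. These filtrations refine one another as $N$ grows, so they
stabilize. The nonzero steps $F^-_\sigma\subset F^+_\sigma$ of the limit are indexed by a finite set
$\Sigma$ of infinite words, and $F^\pm_{a\sigma}=\phi_a^{-1}(F^\pm_\sigma)$.
By \eqref{gr}, deleting the first letter maps $\Sigma$ onto $\Sigma$, hence bijectively.
Thus all words in $\Sigma$ are periodic, and for $a\sigma\in\Sigma$ the relation $\phi_a$ induces an
isomorphism $F^+_{a\sigma}/F^-_{a\sigma}\to F^+_\sigma/F^-_\sigma$.

In each cycle of $\Sigma$, pick a word $\sigma=\nu\nu\cdots$, with $\nu$ its shortest period. Then
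$F^+_\sigma=\phi_\nu^{-1}(F^+_\sigma)$ and $F^-_\sigma=\bigcup_N\phi_\nu^{-N}(0)$.
So $F^+_\sigma$ has an endomorphism, nilpotent on $F^-_\sigma$, whose graph lies in $\phi_\nu$.
It is invertible on the quotient. By Fitting's lemma, it restricts to an automorphism $\theta_\nu$ of a
complement $E_\sigma$ of $F^-_\sigma$. Choose the intermediate vectors in the composite $\phi_\nu$
linearly on $E_\sigma$. They give complements for the other words of the cycle. We obtain
$E=\bigoplus_{\sigma\in\Sigma}E_\sigma$, with isomorphisms $E_{a\sigma}\to E_\sigma$ whose graphs lie in
$\phi_a$. By the definition of $\phi_a$, a basis and its image lift to two bases of $\mathbb O^n$ in which
$g$ is $\bigoplus b(\nu,\theta_\nu)$. Applied to such a sum, the construction returns its $\nu$ and
$\theta_\nu$. This proves uniqueness.

For the last assertion, use the Smith normal form over $\CC[y^{-1}]$. It moves the given pair and its
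normal form to pairs with the same first component $\Delta=\diag(y^{a_i})$, where $a_1\ge\dots\ge a_n$.
Suppose that $h_1\Delta h_2=\Delta$ with $h_i\in GL_n(\mathbb O)$. Then $h_1(\infty)=u_1l$ and
$h_2(\infty)^{-1}=lu_2$. Here $l$ commutes with $\Delta$, and $u_1$, $u_2$ are block upper and block
lower unitriangular. The matrices $h_1'=u_1l\Delta u_2\Delta^{-1}$ and
$h_2'=(\Delta^{-1}u_1\Delta lu_2)^{-1}$ lie in $GL_n(\CC[y^{-1}])$. They also fix $\Delta$, and have the
same values at $\infty$.
\end{proof}

\section{Simple modules for RTT pairs}\label{sec pair}

In this section, we determine $\II(g,\bar g)$. We begin with the case in which all invariant factors of
$g$ are trivial.

\begin{prop}\label{unimodular}
If $g\in GL_n(\CC[y^{\pm1}])$, then $\II(g,\bar g)$ is in bijection with the labelings of $(g,\bar g)$.
For $\zeta\in\mu_\ell$, the operation $(T,S)\mapsto(\zeta T,S)$ corresponds to the action of $\zeta$.
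\end{prop}

\begin{proof}
By Proposition \ref{transport} and Lemma \ref{band}, we may assume that $\bar g=1$ and that $g$ is a sum
of band matrices. Let $a(\sigma)$ be the first letter of $\sigma\in\Sigma$, and let $\pi\sigma$ be the
rest of the word. Then $g$ maps $E_\sigma$ to $y^{a(\sigma)}E_{\pi\sigma}$.
We are free to order the summands $E_\sigma$ in any way.

\emph{Step 1: a family of algebras.}
Let $J$ be a decomposition into blocks. Let $\cS_J$ be generated by a block diagonal, lower triangular
matrix $S$ with $R^\circ S_1S_2=S_2S_1R^\circ$ and $\Nm(S)=1$. Let $A_J$ be generated by $\cS_J$ and
the algebra $B$ of \ref{graded}, subject to $R^\circ T_1S_2=S_2T_1R^\circ$.
We omit $J$ if there is only one block. The simple $A$-modules are the simple objects of $\cA(g,1)$.
Indeed, $S$ is triangular on such an object by Lemma \ref{shape}, and the bound on the degrees of $T$
spreads from a simple $T$-submodule by \eqref{pair}.

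The rule $T_1S_2=R^{-1}S_2T_1R$ moves $S$ to the left. It is compatible with the quadratic relations of
$T$ and of $S$ by the Yang--Baxter equation. It preserves triangularity and the degree bound, and it is
compatible with the conditions on norms because norms are central. Hence $A=\cS\otimes B$ as a vector
space. There is a natural map $A_J\to A$, and $\cS_J\to\cS$ is split by killing the entries outside the
blocks. So $A_J=\cS_J\otimes B$ is a subalgebra of the finite dimensional algebra $A$.

Let $\rho:\Sigma\to\mathbb Q$ and $\epsilon\in\mathbb Q$, and put $\rho'=\rho\circ\pi+\epsilon a$.
View $\rho$ and $\rho'$ as functions on $\{1,\dots,n\}$. If $\rho'-\rho$ is constant on each block of
$J$, then
\begin{equation}\label{deg}
\deg t_{ij}^{(r)}=\rho(i)-\rho'(j)+\epsilon r,\qquad \deg s_{ij}=\rho(i)-\rho(j)
\end{equation}
is a grading of $A_J$. After scaling, it is a $\ZZ$-grading.

\emph{Step 2: refining the blocks.}
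Suppose also that $\rho$ is nonincreasing on each block of $J$, and refine $J$ to $J'$ by the level sets of
$\rho$. Then $\cS_J$ is nonpositively graded, and its part of degree zero is $\cS_{J'}$. Let $M$ be a
graded simple $A_{J'}$-module. The module $A_J\otimes_{A_{J'}}M=\cS_J\otimes_{\cS_{J'}}M$ has top $M^\tp$
and is generated by it. So it has a unique graded simple quotient, whose top $M^\tp$ determines $M$.
Every simple $A_J$-module contains some $M$. Thus the simple modules of $A_J$ and $A_{J'}$ are in bijection.

Let $\rho_0$ be constant on each cycle of $\pi$, with distinct values on distinct cycles.
Let $\bar a$ be the mean of $a$ on each cycle. Define $\rho_1,\rho_2,\dots$, with mean zero on each cycle, by
\[
\rho_1\circ\pi-\rho_1=\bar a-a,\qquad \rho_{r+1}\circ\pi-\rho_{r+1}=\rho_r .
\]
The operator $\rho\mapsto\rho\circ\pi-\rho$ is invertible on such functions. So the span of the $\rho_r$
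$(r\ge1)$ contains every $(a-\bar a)\circ\pi^j$. A word is determined by its letters, and hence the
$\rho_r$ $(r\ge0)$ separate the points of $\Sigma$.

Order $\Sigma$ so that $(\rho_0,\rho_1,\dots)$ decreases lexicographically. Apply the above bijection to
$\rho_0,\rho_1,\dots$ in turn, with $\epsilon=1$ for $\rho_1$ and $\epsilon=0$ otherwise. The successive
functions $\rho'-\rho$ are $0,\bar a,\rho_1,\rho_2,\dots$, and each is constant on the blocks already
obtained. This reduces us to $A_J$, where the blocks of $J$ are the $E_\sigma$.

\emph{Step 3: passing to the top.}
Grade this $A_J$ by \eqref{deg}, with $\rho$ injective and $\epsilon=0$. The generators of degree zero
are those of $S$ and of the blocks $T_\sigma$ of $T$ in position $(\pi\sigma,\sigma)$.
Let $M$ be a simple $B$-module. By \ref{graded}, the $T_\sigma$ commute with one another on $M^\tp$, and
$M^\tp=\bigotimes_\sigma M_\sigma$ with $M_\sigma$ simple for $T_\sigma$. By Lemma \ref{shape}, we have
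$T_\sigma=z^{a(\sigma)}C_\sigma$ on $M_\sigma$, with $C_\sigma$ constant. By Theorem \ref{smith}, each
$M_\sigma$ is unique up to twist. So all families $(M_\sigma)$ occur.

Let $\cD$ be generated by $\cS_J$ and a matrix $C$ with blocks $C_\sigma$ in position
$(\pi\sigma,\sigma)$, subject to \eqref{CS} and $\Nm(C)=g|_{y=1}$.
The top $\cS_J\otimes M^\tp$ of $A_J\otimes_BM$ is the $\cD$-module induced from $M^\tp$.
Every simple $A_J$-module is a quotient of some $A_J\otimes_BM$. So, by \ref{graded}, its top is a simple
$\cD$-module which determines it. Conversely, a simple $\cD$-module contains some $M^\tp$, and is
therefore the top of a composition factor of $A_J\otimes_BM$. Thus the simple modules of $A_J$ and $\cD$
are in bijection.

\emph{Step 4: a new RTT matrix.}
The algebra $\cD$ is a tensor product of algebras $\cD_\nu$, one for each necklace.
The relations \eqref{CS} do not depend on the order of the blocks, so we list those of $\cD_\nu$ as
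$\sigma,\pi\sigma,\pi^2\sigma,\dots$. By Lemmas \ref{ribbon} and \ref{shape}, the simple
$\cD_\nu$-modules are the simple objects of $\cB(1-b_\nu)$. Here $b_\nu$ has $(p+1,p)$-blocks $1$ and
$(1,|\nu|)$-block $y^{-1}\theta_\nu$. The matrices $1-b_\nu$ and $y-\theta_\nu$ have the same cokernel.
Theorem \ref{smith} therefore labels these modules, up to twist, by the tuples $(\vf_{\nu,j})_j$.

All the bijections above commute with twists and with $T\mapsto\zeta T$. The latter replaces $C$ by
$\zeta C$. In Lemma \ref{ribbon}, this is the substitution $z\mapsto\zeta^{-|\nu|}z$ up to twist.
Theorem \ref{smith} (i) completes the proof.
\end{proof}

We next separate the invariant factors of $g$ from its bands.

\begin{lem}\label{factor}
Let $N=\dim\operatorname{coker}g$. After multiplying $g$ on the left by an element of $GL_n(\CC[y^{-1}])$,
we have $g=g_0g_1$ with $g_1\in GL_n(\CC[y^{\pm1}])$ and $g_0$ of the following shape. The periodic matrix
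$g_0$ is supported on $0\le a-b\le N$, and $(g_0)_{bb}=1$ and $(g_0)_{b+N,b}\ne0$ for all $b$.
\end{lem}

\begin{proof}
Extend $v_1,\dots,v_n\in\operatorname{coker}g$ to a sequence by $v_{a+n}=y^{-1}v_a$.
Let $r$ be maximal such that $v_1,\dots,v_r$ are linearly independent for some choice.
Shifting the sequence is a linear automorphism of the space of choices. So, for a generic choice,
any $r$ consecutive terms are independent and any $r+1$ are dependent. Then all $v_a$ lie in the span of
$v_1,\dots,v_r$. A generic choice also generates the module, and so $r=N$.

Take the linear relation among $v_b,\dots,v_{b+N}$ as the $b$-th column of $g_0$. Then $g_0$ has the
required shape and the same cokernel as $g$. Now compare their Smith normal forms over $\CC[y^{-1}]$.
\end{proof}

\begin{prop}\label{tensor}
Let $g=g_0g_1$ be as above, and write $\bar g=g_0(\infty)\bar g_1$. Let $M\in\cB(g_0)$ and
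$W\in\cA(g_1,\bar g_1)$ be simple, and put $S_M=T_M(\infty)$. Then $M\otimes W$ is a sum of twists of one
simple module. This defines a bijection $\II(g_0)\times\II(g_1,\bar g_1)\to\II(g,\bar g)$.
\end{prop}

\begin{proof}
We may assume that $N>0$. By Lemma \ref{shape}, $T_M$ has the shape of $g_0$. Its corners
$\sk_b=t^M_{bb}$ and $\sk'_b=t^M_{b+N,b}$ are invertible. The $\sk_b$ commute, and $\sk_b^\ell=1$.
Put $\sk=\diag(\sk_1,\dots,\sk_n)$ and $V=M\otimes W$.

\emph{Recovering the factors.}
We use the uniqueness of a factorization of Birkhoff type. Periodic matrices act on the space
$V^{(\ZZ)}$ of finitely supported sequences. The matrix $T_W$ acts bijectively, since $Y\otimes W$ is
filtered by elements of $\Gamma$ for $Y\in\cB(g_1^{-1})$. By the shape of $T_M$, every interval $\Omega$ of
length $N$ therefore satisfies
\begin{equation}\label{split}
V^{(\ZZ)}=TV^{(\ZZ)}\oplus V^{\Omega}.
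\end{equation}
Let $V'\subset V$ be a submodule. By Proposition \ref{transport}, all composition factors of $V$ in
$\cB(g)$ are twists of one another. The dimension of $\operatorname{coker}T$ is additive, so on $V'$ it
equals $N\dim V'$. As $V'^{\,\Omega}$ injects into this cokernel, \eqref{split} also holds for $V'$.

Hence, for $v\in V'$, the space $TV'^{(\ZZ)}$ contains exactly one sequence supported on $[b,b+N]$ whose
$b$-th term is $v$. By uniqueness in $V$, this sequence is $(t^M_{ab}\sk_b^{-1}v)_a$. So $V'$ is stable
under the entries of $T_M\sk^{-1}$, and their action depends only on the module $V'$.
Since $T_M\sk^{-1}$ is unitriangular at $z=\infty$, the same is true of
\[
\sk T_W=(T_M\sk^{-1})^{-1}T\qquad\text{and}\qquad \sk S_W=(S_M\sk^{-1})^{-1}S .
\]

\emph{The map is well defined.}
Let $V'$ be simple. By \eqref{normal}, conjugation by $\sk_b\sk_b'$ only rescales the rows of $T$ and $S$.
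So $\sk_b\sk'_bV'$ is a submodule and a twist of $V'$. It equals $\sk_b^2V'$, because
$\sk_b^{-1}\sk'_b$ is proportional to an entry of $T_M\sk^{-1}$. As $\ell$ is odd, all translates of $V'$
by monomials in the $\sk_b$ are submodules and twists of $V'$. Their sum is stable under $\sk$, hence under
$T_M$, $T_W$ and $S_W$. It is therefore all of $V$. Finally, conjugation by the $\sk_b$ gives
$M\otimes\gamma\cong\gamma\otimes M$. So the class of $V'$ depends only on the classes of $M$ and $W$.

\emph{Injectivity.}
The module $V'$ determines the class of $M$ by Proposition \ref{transport}. The pair
$(\sk T_W,\sk S_W)$ makes $V$, and hence $V'$, a sum of twists of $W$. Twisting $V'$ only twists this pair.
So the class of $V'$ determines that of $W$.

\emph{Surjectivity.}
Let $V'\in\cA(g,\bar g)$ be simple. Apply Proposition \ref{transport} to a simple $T$-submodule of $V'$.
We get a simple $M\in\cB(g_0)$, some $X\in\cB(g_1)$, and a nonzero map $M\otimes X\to V'$ in $\cB(g)$.
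Let $T_M^*$ be obtained by transposing each entry of $T_M$ as an operator. Equip $M^*$ with the RTT matrix
$(T_M^*)^{-1}$, a series in $z^{-1}$, and with its value at $\infty$. Evaluation $M\otimes M^*\to\CC$ and
coevaluation $\CC\to M^*\otimes M$ are homomorphisms. We thus get a map $X\to M^*\otimes V'$ commuting with $T$.

Let $W'$ be generated by its image under $S$. By \eqref{pair}, $W'$ is stable under $T$, which is a
Laurent polynomial on it. Thus $W'\in\cA(g_1,\bar g_1)$, and evaluation maps $M\otimes W'$ onto $V'$.
So $V'$ occurs in $M\otimes W$ for a composition factor $W$ of $W'$.
\end{proof}

\begin{thm}\label{pairs}
The set $\II(g,\bar g)$ is in bijection with the labelings of $(g,\bar g)$. The operation
$(T,S)\mapsto(\zeta T,S)$ corresponds to the action of $\zeta\in\mu_\ell$, and
{\rm(ii)} and {\rm(iii)} of Theorem \ref{smith} hold.
\end{thm}

\begin{proof}
By Proposition \ref{transport} and Lemma \ref{factor}, we may assume that $g=g_0g_1$. The matrix $g_0$ has
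the invariant factors of $g$. The pair $(g_1,\bar g_1)$ has the bands of $(g,\bar g)$, since
$g_0\in GL_n(\mathbb O)$. Now combine Theorem \ref{smith} with Propositions \ref{unimodular} and
\ref{tensor}. Properties (ii) and (iii) pass from $M$ to a simple $T$-submodule, as in the proof of
Theorem \ref{smith}. They extend to the whole module by \eqref{pair}, which also implies that $\qdet T$
commutes with $S$.
\end{proof}

\section{Polynomial simple modules of $\hU$}\label{sec shift}

In this section, we classify the polynomial simple $\hU(\varpi)$-modules, where $\varpi$ is unshifted or
equal to $\varpi^{\bQ}$.

\para\label{frob}
For $\vf\in\CC[x]$, let $\tau_{k,\vf}$ be the endomorphism of $U^+$ which sends $e_k[p]$ to $e_k[\vf p]$ and
fixes the other generators. Put $X_k=\tau_{k,x}$ and $\se_{ij}=e_{ij}[1]^\ell$. We claim that
\begin{equation}\label{tau}
\tau_{k,\vf}(\se_{ij})=\Nm(\vf)(X_k)\,\se_{ij}\qquad(i\le k<j).
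\end{equation}
Symmetric polynomials in $x_1,\dots,x_\ell$ act on the part of $U^+$ of degree $\ell$ in $e_k$.
The power sums act as the $D_{k,r}$, and $\prod_a\vf(x_a)$ acts as $\tau_{k,\vf}$. In an unshifted type,
$\se_{ij}$ is central by Lemma \ref{norm} and Proposition \ref{DF}. So it is killed by the inner derivations
$D_{k,1},\dots,D_{k,\ell-1}$. Modulo the corresponding power sums, we have
$\prod_a(t-x_a)=t^\ell-\prod_ax_a$, which gives \eqref{tau}.
The same argument applies to $f_{ji}[1]^\ell$ and $f'_{ji}[1]^\ell$.

In particular, $e_{ij}[1/(1-zx)]^\ell=(1-yX_i)^{-1}\se_{ij}$. Define unitriangular matrices $u^\pm$ by
\[
u^+_{ij}=\sum_{r\ge0}e_{ij}[x^r]^\ell y^r,\qquad u^-_{ji}=\sum_{r\ge0}f_{ji}[x^r]^\ell y^r\qquad(i<j).
\]
Their coefficients are central in unshifted types, by Lemma \ref{norm} and $\dagger$.
They are central in $\hU$ by the embedding after Proposition \ref{PBW} and $\dagger$.
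The matrices $h=\diag(\Nm d_j)$ and $\diag(s_j^\ell)$ are central by (D1). So a simple module has a scalar
\emph{Frobenius pair}
\[
(g,\bar g)=\big(u^-hu^+,\ \diag(s_j^\ell)\big).
\]
Let $\cW(\varpi)$ be the set of pairs $(g,\bar g)$ with the following properties. The matrix $g$ is a Laurent
polynomial and $\bar g$ is diagonal. There is a Gauss decomposition $g=u^-hu^+$ with $u^\pm$ over $\CC[[y]]$,
and $\bar g_{jj}h_{jj}$ has lowest term $\Nm(\varpi_j)$.

\begin{thm}\label{poly}
The Frobenius pair of a polynomial simple $\hU(\varpi)$-module lies in $\cW(\varpi)$.
For $(g,\bar g)\in\cW(\varpi)$, the polynomial simple modules with this pair are in bijection with the
labelings of $(g,\bar g)$. Moreover:
\begin{enumerate}
\item For $\zeta\in\mu_\ell$, the substitution $(d_j,s_j)\mapsto(\zeta d_j,\zeta^{-1}s_j)$ corresponds to the
action of $\zeta^2$.
\item For $\beta\in\CC^\times$, we have $d_1(\beta)=0$ if and only if $\beta$ is a common root of
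$\vf_1,\dots,\vf_n$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof for unshifted types]
By induction on $j$, the root vectors with argument $1$ satisfy
$f_{ji}=f'_{ji}+\sum_{i<k<j}f'_{jk}f_{ki}$. So the entries of $\bar F^{-1}$ below the diagonal are the $f_{ji}[1]$.
By Lemma \ref{norm} (iii) for $S$, the $\ell$-th powers satisfy the same identity. Applying
$(1-yX_i)^{-1}$ to it, we get $(F_{ij}^\ell)=\bar u\,u^-$, where $\bar u=\Nm(\bar F)=u^-(0)^{-1}$. Thus
$(\Nm T,\Nm S)=(\bar ug,\bar u\bar g)$. This pair has the same labelings as $(g,\bar g)$.

Conversely, consider a simple object of $\cA(\bar ug,\bar u\bar g)$. By Lemma \ref{shape}, it has the
triangularity required in Proposition \ref{DF}. By \eqref{normal}, each $s_{jj}t^{(-m)}_{jj}$ is a scalar,
and this scalar lies in $c_j\mu_\ell$. Conjugation by the $s_{jj}$ identifies left and right twists, and
twisting by $\gamma$ multiplies the scalar by $\gamma_j^2$. Since $\ell$ is odd, each class contains exactly
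one module of type $\varpi$. Now apply Theorem \ref{pairs}.
\end{proof}

For the type $\varpi^{\bQ}$, we shall cancel the shift by adding zeros at auxiliary points.
We first find the effect of this on $u^+$.

\para
Let $Z\subset\mathbb P^1\setminus\{0\}$ be a finite $\mu_\ell$-stable set containing $\infty$. We use the same
letter for its image in the $y$-line. Let $\la_1,\dots,\la_n$ be rational functions without zeros or poles on
$Z$, and put $\Lambda=\diag(\Nm\la_j)$. Let $u$ be an upper unitriangular rational matrix with poles only in $Z$.
Partial fractions, applied to one diagonal after another, give a unique factorization
\[
\Lambda*u=\Lambda^{-1}u\Lambda\cdot\Theta
\]
with the following properties. The matrices $\Lambda*u$ and $\Theta$ are rational and upper unitriangular,
$\Lambda*u$ has poles only in $Z$, $\Theta$ is regular on $Z$, and $\Theta(\infty)=1$.
By uniqueness, $*$ is a group action, and it does not change when $Z$ is enlarged.

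\begin{lem}\label{dress}
Suppose that a $U^+$-module has support in $Z$ and that $u^+$ acts on it by scalars.
Replacing each $e_i[p]$ by $e_i[p\,\la_{i+1}/\la_i]$ changes $u^+$ into $\Lambda*u^+$.
\end{lem}

\begin{proof}
Let $i<k<j$. The root vectors with argument $1$ satisfy $X_ke_{ij}=X_{k-1}(e_{ij}-e_{ik}e_{kj})$.
For $j-i=2$ this is (D3), and the general case follows by taking $q$-commutators with the remaining generators.
Apply Lemma \ref{norm} (iii) to the submatrix of $T(0)$ on $\{i,k,j\}$, in the type $(1,\dots,1)$.
It gives $(e_{ij}-e_{ik}e_{kj})^\ell=\se_{ij}-\se_{ik}\se_{kj}$. Hence
\begin{equation}\label{chain}
X_k\se_{ij}=X_{k-1}(\se_{ij}-\se_{ik}\se_{kj}).
\end{equation}
Fix $m$. Define a matrix $c$ by $c_{ij}=\se_{ij}-\sum_{i<k\le m}\se_{ik}c_{kj}$ for $i\le m<j$, and $c_{ij}=0$
otherwise. Iterating \eqref{chain} gives $X_m\se_{ij}=X_ic_{ij}$ for $i\le m<j$. Therefore
\[
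yX_mu^+_{ij}=\frac{yX_i}{1-yX_i}\,c_{ij}=u^+_{ij}-(u^+c)_{ij}.
\]
By \eqref{tau}, the endomorphism $\tau_{m,1-\beta x}$ thus changes $u^+$ into
$\Lambda^{-1}u^+\Lambda\,(1+\beta^\ell y^{-1}c)$, for the corresponding $\Lambda$.
The new matrix is scalar, and it has poles only in $Z$ because the support is unchanged.
This proves the lemma for linear factors. It is clear for constants. The inverse of a linear factor agrees with
a polynomial modulo $\chi$, so it also keeps $u^+$ scalar. The general case follows because $*$ is an action.
\end{proof}

\para
Let $O\subset\CC^\times$ be finite and $\mu_\ell$-stable. On any module, the Chinese remainder theorem splits
\[
e_i[p]=e_i^O[p]+e_i^\circ[p],\qquad f_i[p]=f_i^O[p]+f_i^\circ[p]
\]
into parts supported on $O$ and off $O$. The quotient of $\hU(\varpi)$ by all $e_i[\chi p]$ and $f_i[\chi p]$ is
graded by $\deg e_i^O=1$ and $\deg f_i^O=-1$, with the other generators in degree zero.

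\begin{lem}\label{top}
Let $W$ be a polynomial simple module of unshifted type whose matrices $u^\pm$ are regular on $O$. Then $W$
admits a grading. There are unique products $\la_j$ of factors $1-\beta/z$ $(\beta\in O)$ such that
\[
e_i^\circ[p\,\la_i/\la_{i+1}],\qquad f_i^\circ[p],\qquad d_j/\la_j,\qquad s_j
\]
make $W^\tp$ a polynomial simple module $W_O$, of some type, with $Z(W_O)\cap O=\emptyset$.
The module $W$ is determined by $W_O$ and $(\la_j)$.
\end{lem}

\begin{proof}
The grading automorphism for $t\in\CC^\times$ multiplies the arguments of all $e_i$ by a polynomial which agrees to
high order with $t$ on $O$ and with $1$ on $Z(W)\setminus O$. Take $Z=Z(W)\cup O$. For the corresponding $\Lambda$,
the matrix $(\Lambda^{-1}u^+\Lambda)^{-1}u^+$ is regular on $Z$ and equals $1$ at $\infty$. So $u^+$ is unchanged
by Lemma \ref{dress}, and the same holds for $u^-$ by $\dagger$. The orbit of $W$ is therefore finite, by the
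unshifted case of Theorem \ref{poly}. Hence $W$ is graded.

By (D1)--(D3), we can move all $e_i^O$ to the right and all $f_i^O$ to the left. So $W^\tp$ is simple under the
generators of degree zero, and it determines $W$. Let $\beta\in O$. By (D1), the kernel of the leading Laurent
coefficient of $d_j(z)|_{W^\tp}$ at $\beta$ is stable under these generators. So this coefficient is invertible.
We obtain unique products $\la_j$ of integer powers of the $1-\beta/z$ such that $d_j/\la_j$ is regular and
invertible on $O$. The listed operators satisfy (D2) by \eqref{res}, since $\la_j(\infty)=1$. The other relations
are clear.

It remains to see that the exponents are nonnegative. The component of $T$ from $W^\tp$ to $W^\tp$ is
$F^\circ\diag(d_j)E^\circ$, where $F^\circ$ and $E^\circ$ are built from the $f^\circ_i$ and the $e_i^\circ$.
These two matrices are unitriangular and regular on $O$. Since $T$ is regular on $O$, so is $d_j|_{W^\tp}$.
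\end{proof}

\begin{lem}\label{glue}
Let $V$ be a polynomial simple module of type $\varpi^{\bQ}=(c_jz^{-m_j})_j$ with $Z(V)\cap O=\emptyset$.
Let $\la_j$ be a product of $m_n-m_j$ factors $1-\beta/z$ $(\beta\in O)$. Then $V=W_O$ for a module $W$ as in
Lemma \ref{top}, with the tuple $(\la_j)$. If $V$ has Frobenius pair $(u^-hu^+,\bar g)$, then $W$ has Frobenius
pair $(u^-h\Lambda\,(\Lambda*u^+),\bar g)$. For $\beta\in\CC^\times\setminus O$, the operator $d_1(\beta)$
vanishes on $V$ if and only if it vanishes on $W$.
\end{lem}

\begin{proof}
Choose a $\mu_\ell$-orbit $O'\not\subset O$ in $\CC^\times$ and a point $\beta'\in O'$. Let $\tilde L$ be the
module of Lemma \ref{diagonal} with highest weight $(\la_j\cdot(1-\beta'/z)^{m_j})_j$, and put $S=T(\infty)$.
By Lemma \ref{shape}, it is a module of unshifted type, with $u^\pm=1$. Its highest weight vector $v_0$ spans the
common kernel of the $e_i[p]$. By \eqref{res}, the parts of the $f_i$ supported off $O\cup O'$ map $v_0$ into this
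kernel, so they kill $v_0$. As $\tilde L=U^-v_0$, its support lies in $O\cup O'$.

Put $L=\tilde L_{O'}$. This is a polynomial module generated by $v_0$, with $d_jv_0=\la_jv_0$ and $s_jv_0=v_0$.
It is graded with top $\CC v_0$, and its support lies in $O$. By (D1), the $d_j^{\pm1}$ are regular on $L$ outside
$O\cup\{0\}$.

Let the generators act on $V\otimes L$ by Drinfeld's coproduct \cite{DI}:
\begin{gather*}
d_j\mapsto d_j\otimes d_j,\qquad s_j\mapsto s_j\otimes s_j,\\
e_i(x)\mapsto e_i(x)\otimes\psi_i(1/x)+1\otimes e_i(x),\qquad
f_i(x)\mapsto f_i(x)\otimes1+\psi_i(1/x)\otimes f_i(x).
\end{gather*}
This makes sense because each $\psi_i$ is regular on the support of the other factor. The relations are checked as
usual. Relation (D1) is clear, and it gives the mixed terms of (D3) and the cancellation of the mixed terms of (D2).
The remaining terms of (D2) are the residues on $Z(V)$ and on $O$; here $\psi_i(\infty)=\kappa_i$ on $L$, because
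$\infty$ is not in its support. A mixed term of (D4), once reordered, is a multiple of (D3) in the two variables
which belong to the same tensor factor.

Thus $V\otimes L$ is a graded polynomial module of unshifted type, with top $V\otimes v_0$. Let $W$ be its
composition factor with this top. The top is a $U^+$-submodule and a $U^-$-quotient of $W$. So Lemma \ref{dress}
gives the Frobenius pair, and $W_O=V$. The last assertion follows from $d_1\mapsto d_1\otimes d_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly} for $\varpi^{\bQ}$]
Let $(g,\bar g)$ be an element of $\cW(\varpi^{\bQ})$, or the Frobenius pair of a polynomial simple module.
In both cases, $g=u^-hu^+$ is rational. Let $Z$ contain $\infty$ and all nonzero poles of $u^\pm$ and $h^{\pm1}$.
Choose the $\la_j$ of Lemma \ref{glue} so that all their zeros $\beta$ are simple and lie in distinct
$\mu_\ell$-orbits outside $Z$. Let $O$ be the union of these orbits, and put
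\[
g'=u^-h\Lambda\,(\Lambda*u^+)=g\Lambda\Theta .
\]
Both $g$ and $g'$ are regular on $\CC^\times\setminus Z$. The matrix $\Lambda\Theta$ is regular and invertible on
$Z$, and it equals $1$ at $\infty$. So $g$ is a Laurent polynomial if and only if $g'$ is. Together with
Lemma \ref{glue}, this proves the first assertion. It also shows that $(g,\bar g)$ and $(g',\bar g)$ have the same
bands. Their invariant factors agree, except that the last one acquires the factors $y-\beta^\ell$.
Thus a labeling of $(g',\bar g)$ consists of a labeling of $(g,\bar g)$ and one root of $\vf_n$ in each orbit
in $O$.

Let $\varpi'$ be the unshifted type formed by the lowest terms of the $\varpi_j^{\bQ}\la_j$. Let $W$ be a
polynomial simple module of type $\varpi'$ with pair $(g',\bar g)$. Lemma \ref{top} gives a tuple $(\la_j^W)$, and
$\Nm\la_j^W=\Nm\la_j$. So $(\la_j^W)$ is obtained from $(\la_j)$ by moving each $\beta$ within its orbit.
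On $O$, the scalar $\qdet T$ has the same zeros as $\prod_j\la^W_j(q^{2-2j}z)$. By Theorem \ref{pairs}, the
condition $(\la_j^W)=(\la_j)$ therefore amounts to prescribing the roots of $\vf_n$ in $O$. The modules $W$ which
satisfy it thus correspond to the labelings of $(g,\bar g)$.

For such $W$, the module $W_O$ has type $\varpi^{\bQ}$. Its Frobenius pair is $(g,\bar g)$, by Lemma \ref{dress}
and the injectivity of $u\mapsto\Lambda*u$. By Lemmas \ref{top} and \ref{glue}, we obtain in this way each polynomial
simple $V$ with pair $(g,\bar g)$ and $Z(V)\cap O=\emptyset$, exactly once.

Any finite set of modules $V$ satisfies $Z(V)\cap O=\emptyset$ for a suitable $O$, and the number of labelings does
not depend on $O$. So there are only finitely many $V$ with pair $(g,\bar g)$, and one choice of $O$ serves for all
of them. Properties (i) and (ii) pass from $W$ to $V$.
\end{proof}

\section{Finite dimensional simple modules of $\UQ$}\label{sec main}

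In this section, we restrict from $\hU$ to $U$. The group $\CC[[z]]^\times$ acts on $\hU$ by the \emph{rescalings}
$(d_j,s_j)\mapsto(\phi(z)d_j,\phi(0)^{-1}s_j)$, which fix $U$.

\begin{lem}\label{clifford}
Every simple $U$-module $V$ lies in a simple $\hU$-module $\widehat V$, unique up to rescaling.
As a $U$-module, $\widehat V$ is a direct sum of $k$ pairwise nonisomorphic simple modules, where $k$ is the order
of the stabilizer of $\widehat V$ in $\CC^\times$.
\end{lem}

\begin{proof}
Let $I\subset U$ be the ideal generated by the $e_i[\chi p]$ and $f_i[\chi p]$, by the annihilator of $V$ in $U^0$,
and by the coefficients of $u^\pm$ minus their values on $V$. It is stable under the commutator with each $a_r$.
By Proposition \ref{PBW}, the image of $U^+$ in $U/I$ is spanned by ordered monomials in the $e_{ij}[x^r]$ with
$r<\deg\chi$, with exponents less than $\ell$. The same holds for $U^-$, and so $\dim U/I<\infty$.

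A derivation of a finite dimensional complex algebra preserves each maximal ideal, and it is inner on the quotient.
So $a_r$ is implemented on $V$ by a unique operator of trace zero. Let $k\ge1$ be minimal such that conjugation by
$s_1^k$ preserves the isomorphism class of $V$, and choose an operator implementing it. The commutator of two of the
$a_r$ is a scalar of trace zero. They also commute with the chosen operator, by uniqueness. So $V$ becomes a module
over $U\otimes\CC[s_1^{\pm k},a_1,a_2,\dots]$. The induced $\hU$-module $\widehat V$ is the sum of $k$ nonisomorphic
conjugates of $V$, permuted cyclically by $s_1$. Hence it is simple.

Suppose that a simple $\hU$-module $V'$ contains $V$. The commutative algebra $\CC[s_1^{\pm k},a_1,\dots]$ acts on
$\operatorname{Hom}_U(V,V')$. A common eigenvector gives a nonzero map from a rescaling of $\widehat V$ to $V'$.
Finally, $t\in\CC^\times$ multiplies the action of $s_1^k$ on $V$ by $t^{-k}$. So it fixes $\widehat V$ exactly when
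$t^k=1$.
\end{proof}

\begin{thm}\label{main}
There is a surjection from the set of isomorphism classes of finite dimensional simple $\UQ$-modules onto
$\cP^{\langle\bQ\rangle}/\mu_\ell$. The number of classes over an orbit is the order of its stabilizer, which
divides $\gcd(n,\ell)$.
\end{thm}

\begin{proof}
On a simple $\hU$-module, consider (D1) for $d_1(z)$ and the commutation of $d_1(z)$ with the Cartan generators.
These are linear equations for $d_1(z)$ with coefficients in $\CC(z)$. By simplicity, their solutions over $\CC((z))$
form a line. So, after rescaling, $d_1(z)$ is a polynomial matrix whose entries have no common zero, and
$s_1^\ell=1$. This rescaling is unique up to $\mu_\ell$.

The pairs in $\cW(\varpi^{\bQ})$ with $\bar g_{11}=1$ are exactly those attached to $\cW^{\langle\bQ\rangle}$ in
\ref{labels}. By Theorem \ref{poly}, the normalized simple modules correspond bijectively to
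$\cP^{\langle\bQ\rangle}$, and the rescaling by $\zeta\in\mu_\ell$ acts as $\zeta^2$. Since $\ell$ is odd, the two
actions have the same orbits and stabilizers. Every simple $\hU$-module contains a simple $U$-module, so
Lemma \ref{clifford} gives the surjection and its fibers.

Finally, $\zeta$ multiplies the product of the roots of all $\vf_{\nu,j}$ by $\zeta^{\sum|\nu|m_\nu}=\zeta^n$.
So $\zeta^n=1$ on every stabilizer.
\end{proof}

\para
We give two examples with $\bQ=\mathbf0$.

If $g$ is constant, then so is $T$, and we obtain the simple modules of the De Concini--Kac form of $U_q(\Fsl_n)$.
The only necklace is $(0)$, with $\theta=\bar g^{-1}g$. For $n=2$, the theorem gives $\ell$ modules if $\theta$ is
semisimple and $(\ell+1)/2$ modules otherwise. These are the familiar numbers.

Next, let $\nu$ be a necklace of length $n$ with positive letters whose sum is $N$. Let $c\in\CC^\times$ and
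$g=1+b(\nu,c)$. Then $g\in\cW^{\langle\mathbf0\rangle}$ and $\bar g=1$. The only band is $b(\nu,c)$, and $\det g$
has $N$ simple roots. There are $\ell^{N+1}$ labelings, all reduced, and each stabilizer has order $\gcd(n,\ell)$.
So exactly $\gcd(n,\ell)^2\,\ell^N$ simple modules lie over $g$.

\appendix
\section{A proof of Proposition \ref{PBW}}\label{app}

In this appendix, we work over $\mathbb A$ and write $q$ for $v$. We divide only by $2$ and $q\pm q^{-1}$.
Let $U^+$ be the algebra defined by (D3) and (D4). We show that the ordered monomials span it.
In each weight and degree, their number equals that of the basis in the PBW theorem of \cite[\S1]{KW} for a
transcendental parameter. That theorem then gives their linear independence and the triangular decomposition over
$\mathbb A$, and hence after specialization.

\para
Put $E_j=e_{1j}$, and let $U_{\ge2}$ be generated by the $e_k[p]$ with $k\ge2$. In the quotient of $U^+$ by the left
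ideal generated by these $e_k[p]$, let $v_1$ and $v_j[p]$ be the images of $1$ and $E_j[p]$. We claim that
\begin{equation}\label{vector}
e_k[p']\,v_j[p]=\delta_{jk}\,\hq\,v_{j+1}[pp']\qquad(j,k\ge2).
\end{equation}
For $k>j$ this is clear. For $k=j$, relation (D3) gives $(x-x')e_j(x')e_{j-1}(x)v_{j-1}=0$, and we use induction.

For $k=j-1$, apply (D4) to $v_{k-1}$. It shows that $e_k(x)e_k(x')v_k[p]$ vanishes on symmetric polynomials in
$x,x'$. By the case already proved, multiplication by $x'$ can be absorbed into $p$. Since $x=(x+x')-x'$, the
expression vanishes on all polynomials. For $k=j-2$, relation (D4) now shows that
$(q+q^{-1})\,e_k(x)e_{k+1}[1]e_k(x')v_k[p]$ vanishes on symmetric polynomials, and we conclude in the same way.
For $k<j-2$, we commute $e_k$ past $e_{j-1},\dots,e_{k+2}$. This proves \eqref{vector}.

By induction on the height, the part of $U^+$ of degree one in $e_1$ is spanned by the $E_j[p]U_{\ge2}$.
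Hence $U^+$ is the product of the subalgebra generated by the $E_j[p]$ with $U_{\ge2}$.

\para
By induction on $n$, it remains to order the $E_j[p]$. For $k\ge2$ and $a$ of weight $\alpha$, put
$\partial_ka=\hq^{-1}[e_k[1],a]_{q^{(\alpha_k,\alpha)}}$. These skew derivations come from the adjoint action, so they
satisfy the Serre relations. We have $\partial_2^2E_2[p]=0$ by (D4). The proof of \eqref{vector} therefore gives
$\partial_kE_j[p]=\delta_{jk}E_{j+1}[p]$.

By (D3), the relation $E_j[x]E_j[1]=q^2E_j[1]E_j[x]$ holds for $j=2$. Applying $\partial_j^2$ and dividing by
$q+q^{-1}$ carries it from $j$ to $j+1$. Symmetric polynomials in $x,x'$ act on products $E_j(x)E_k(x')$ through the
$D_{1,r}$. Letting them act on this relation, we obtain the first relation of (D3) for $E_j$.
It rewrites $E_j[x^r]E_j[x^t]$, for $r>t$, through ordered products with exponents between $t$ and $r$.

Let $\langle E_jE_k\rangle$ be the span of the $E_j[p]E_k[p']$. By (D4), we have $E_3[1]E_2[1]=qE_2[1]E_3[1]$.
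Applying $\partial_2$ once to the above relation for $E_2$ gives
\[
E_3[x]E_2[1]-q^2E_3[1]E_2[x]\in\langle E_2E_3\rangle .
\]
Since $1+q^2$ is invertible, $1$ and $x-q^2x'$ generate $\mathbb A[x,x']$ over the symmetric polynomials.
Hence $\langle E_3E_2\rangle\subset\langle E_2E_3\rangle$. Now apply $\partial_3,\dots,\partial_{k-1}$, and then
$\partial_2,\dots,\partial_{j-1}$. We obtain $\langle E_kE_j\rangle\subset\langle E_jE_k\rangle$ for all $j<k$,
which completes the proof.

\end{document}
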